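\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mss}{\mathcal{M}^{\mathrm{ss}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
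\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Derived embeddings given by the universal principal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus at least two, and let $G$ be a reductive group whose derived group is almost simple and simply connected. Each irreducible representation of $G$, applied to the universal bundle, gives a functor from the derived category of $X$ to that of the moduli stack of semistable $G$--bundles with fixed determinant. We determine exactly when this functor is fully faithful. The answer is a finite list, independent of the curve and of the determinant, and it is empty only for $E_8$. This settles the analogue of Narasimhan's embedding problem for principal bundles. It also determines the Schur functors of the Poincar\'e bundle that embed $D^b(X)$ into the derived category of a smooth moduli space of vector bundles.
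\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve over $\CC$, of genus $g \geq 2$. For a line bundle $\Lambda$ of degree prime to $n \geq 2$, the stable vector bundles of rank $n$ and determinant $\Lambda$ form a Fano manifold $M_{n,\Lambda}$. A Poincar\'e bundle defines a Fourier--Mukai functor
\[ D^b(X) \too D^b(M_{n,\Lambda}), \]
and Narasimhan's embedding problem asks whether it is fully faithful. It is so for $n=2$, by work of Bondal and Orlov \cite{BO} in genus two, of Fonarev and Kuznetsov \cite{FK} for general curves, and of Narasimhan \cite{Na}. Belmans and Mukhopadhyay \cite{BM} proved it in any rank for degree one and large genus, and Lee and Moon \cite{LM1} treated arbitrary coprime degree. These embeddings are the first step in the study of semiorthogonal decompositions of $D^b(M_{n,\Lambda})$; see \cite{TT,XY,LM2}.

For principal bundles the problem changes in two ways. The coarse moduli spaces are in general singular and carry no universal bundle, so the natural target is the smooth stack of semistable bundles. Also, there is one functor for each representation of the structure group, and one has to decide which of them are embeddings. We are not aware of an earlier answer to this question.

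Now let $G$ be a connected reductive group whose derived group $G'$ is almost simple and simply connected. Fix a principal $G/G'$--bundle $\Lambda$ over $X$. Let $\cM$ be the stack of principal $G$--bundles $E$ together with an isomorphism $E/G' \cong \Lambda$, and let $\Mss$ be its semistable locus. An irreducible representation $V$ of $G$ and the universal bundle $\cE$ give a vector bundle $\cV = \cE(V)$ over $X \times \cM$, and hence a functor
\[ \Phi_V \colon D^b(X) \too D^b(\Mss), \qquad F \longmapsto Rq_*(p^*F \otimes \cV), \]
where $p$ and $q$ are the two projections. Our main result is Theorem \ref{thm:main}:

\begin{theorem*}
The functor $\Phi_V$ is fully faithful if and only if the highest weight of $V$, as a representation of $G'$, occurs in Table \ref{tab}.
\end{theorem*}

\begin{table}[ht]
\begin{tabular}{ll}
type of $G'$ & highest weights \\ \hline
$A_{n-1}$, $n \geq 2$ & all $\omega_j$; \ $m\omega_1$ and $m\omega_{n-1}$ with $m \leq n-1$ \\
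$B_n$, $n \geq 2$ & $\omega_n$; \ $m\omega_1$ with $m \leq 2n-2$ \\
$C_n$, $n \geq 3$ & all $\omega_j$ \\
$D_n$, $n \geq 4$ & $m\omega_1$ with $m \leq n-2$; \ $m\omega_{n-1}$ and $m\omega_n$ with $m \leq 2$ \\
$E_6$ & $m\omega_1$ and $m\omega_6$ with $m \leq 3$ \\
$E_7$ & $m\omega_7$ with $m \leq 4$ \\
$E_8$ & none \\
$F_4$ & $\omega_4$ \\
$G_2$ & $\omega_1$ \\ \hline
\end{tabular}
\medskip
\caption{Here $m \geq 1$, and the numbering is Bourbaki's.} \label{tab}
\end{table}

The proof rests on Teleman's Borel--Weil--Bott theorem \cite{Te1} and on the local cohomology of the Harder--Narasimhan strata \cite{Te2,TW}. These two tools were already combined for vector bundles by Xu and Yau \cite{XY} and by Lee and Moon \cite{LM2}. What we add is the classification of representations in Section \ref{sec:weights}, and estimates in Section \ref{sec:stack} that are sharp enough to give both implications in every genus $g \geq 2$.

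Section \ref{sec:coarse} returns to $M_{n,\Lambda}$. Corollary \ref{cor:schur} says that the Schur functors of the Poincar\'e bundle which give embeddings are the exterior and symmetric powers of order less than $n$, and their duals.

\section{Regular weights of endomorphism representations} \label{sec:weights}

Let $\fg$ be the Lie algebra of $G'$, with simple roots $\alpha_i$, highest root $\theta = \sum a_i \alpha_i$, and half sum of positive roots $\rho$. We normalize the invariant form by $(\theta,\theta) = 2$. Then $h = (\rho,\theta)+1$ is the dual Coxeter number. For a dominant weight $\mu$, we write $V_\mu$ for the irreducible representation and $\mu^*$ for the highest weight of its dual. The integer $(\mu,\theta)$ is the \emph{level} of $\mu$. We write $\mu \preceq \mu'$ if $\mu'-\mu$ is a nonnegative real combination of simple roots.

A dominant weight $\mu$ is called \emph{regular} if $(\mu+\rho,\beta) \notin h\ZZ$ for every root $\beta$, and \emph{singular} otherwise. For regular $\mu$ and $\beta>0$, put
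\[ n_\beta = \lfloor (\mu+\rho,\beta)/h \rfloor \qquad\text{and}\qquad \ell(\mu) = \sum_{\beta>0} n_\beta . \]
The hyperplanes $(\,\cdot\,,\beta) \in h\ZZ$ bound alcoves, and $\rho$ is the only weight in the interior of the fundamental one. So $\mu$ is regular exactly when $\mu+\rho$ lies in the orbit of $\rho$ under the affine Weyl group. In particular $0$ and $\theta$ are regular, with $\ell(0)=0$ and $\ell(\theta)=1$.

\begin{lemma} \label{lem:level}
Let $\mu$ be regular. If its level is at most $2$, then $\mu \in \{0,\theta\}$. If its level is at most $h$, then $\mu \preceq 2\rho$.
\end{lemma}

\begin{proof}
Follow a minimal gallery from $\rho$ to $\mu+\rho$. Crossing a wall orthogonal to $\beta$ adds $\beta$ to the weight in the alcove. Hence $\mu = \sum n_\beta \beta$, as in \cite{Ko2}. The numbers $n_\beta$ are nondecreasing along the root poset, and $(\beta,\theta) \geq 0$ for all $\beta>0$.

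If $\ell(\mu) \geq 2$, then either $n_\theta \geq 2$, or $n_\theta = n_\beta = 1$ for a root $\beta = \theta-\alpha_i$. Such a root has $(\beta,\theta)=1$. In both cases the level is at least $3$. If the level is at most $h$, then all $n_\beta \leq n_\theta \leq 1$, so $\mu$ is a sum of distinct positive roots.
\end{proof}

\begin{proposition} \label{prop:weights}
Let $\lambda \neq 0$ be a dominant weight. Then $\End V_\lambda$ contains $V_0$ and $V_\theta$, and the following statements hold.
\begin{enumerate}
\item If $\lambda$ occurs in Table \ref{tab}, then $\lambda$ is singular, and the only constituents of $\End V_\lambda$ with regular highest weight are one copy each of $V_0$ and $V_\theta$.
\item Otherwise $\End V_\lambda$ contains $V_0 \oplus V_\theta \oplus V_\mu$ for a regular weight $\mu$. One can choose $\mu$ so that either its level is at most $h$, or $\fg$ has type $A$ or $B$ and $\mu = h\theta$.
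\end{enumerate}
\end{proposition}

\begin{proof}
Write $\lambda = \sum \lambda_i\omega_i$, and let $e_i$ be a root vector for $\alpha_i$. For a representation $W$ with zero weight space $W^0$, the formula of \cite{PRV} says that
\begin{equation} \label{eq:prv}
\dim \Hom_{\fg}(W,\End V_\lambda) = \dim \{ w \in W^0 : e_i^{\lambda_i+1}w = 0 \text{ for all } i \}.
\end{equation}
So the multiplicity of $V_\theta = \fg$ is the number of nonzero $\lambda_i$. If it is at least two, then (2) holds with $\mu=\theta$. We may thus assume $\lambda = m\omega_j$.

\smallskip
\emph{Weights of level one.} All of these occur in the table. They are singular because $(\lambda+\rho,\theta)=h$. Every constituent of $\End V_\lambda$ has level at most $2$, so Lemma \ref{lem:level} gives (1).

\smallskip
\emph{Weights of level at least two with $a_j \geq 2$.} None of these occurs in the table. Here $\fg$ has rank at least two, and by \cite{Ko1},
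\[ \textstyle\bigwedge^2 \fg = \fg \oplus \bigoplus_i V_{2\theta-\alpha_i}, \]
where the sum runs over those $i$ for which $\theta-\alpha_i$ is a root. The weights $2\theta-\alpha_i$ have level $3 \leq h$. They are regular, since $\rho+2\theta-\alpha_i$ is the reflection of $\rho-\alpha_i$ in the wall $(\,\cdot\,,\theta)=h$. It therefore suffices to show that \eqref{eq:prv} is at least $2$ for $W = \bigwedge^2\fg$.

Grade $\fg$ by the coefficient of $\alpha_j$. For $1 \leq k \leq a_j$, the pairing between $\fg_k$ and $\fg_{-k}$ gives a nonzero $\fg_0$--invariant element of $\fg_k \wedge \fg_{-k}$. These elements span a subspace $I \subset W^0$ of dimension $a_j$, which is killed by all $e_i$ with $i \neq j$. The operator $e_j^{m+1}$ maps $I$ to the weight space of weight $(m+1)\alpha_j$. That space has a basis indexed by the unordered pairs of distinct roots with sum $(m+1)\alpha_j$. Such a sum has square length at most $6$. So $e_j^{m+1}I=0$, except possibly in the following two cases.

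For the weight $2\omega_1$ of $G_2$, we have $\dim I=3$, and there is only one such pair. For the weight $\omega_3$ of $F_4$, we have $\dim I=4$ and $\alpha_3=\ep_4$. There are three pairs, namely $\ep_4 \pm \ep_k$ for $k=1,2,3$. The operator $e_1$, of weight $\ep_2-\ep_3$, does not kill the vector with $k=2$. It does kill $e_3^2I$, because it commutes with $e_3$. Hence $\dim e_3^2I \leq 2$. In both cases the kernel of $e_j^{m+1}$ on $I$ has dimension at least $2$.

\smallskip
\emph{Weights with $a_j=1$.} Put $\gamma_1=\theta$. Let $\gamma_{k+1}$ be the highest root of $\fg_1$ orthogonal to $\gamma_1,\dots,\gamma_k$, as long as there is one, and let $\gamma_s$ be the last of these roots. The decompositions in \cite{Li} give
\[ \End V_{m\omega_j} = \bigoplus_{m \geq \nu_1 \geq \dots \geq \nu_s \geq 0} V_{\mu(\nu)}, \qquad \mu(\nu) = \sum_k \nu_k\gamma_k . \]
The level of $\mu(\nu)$ is $2\nu_1$. By Lemma \ref{lem:level}, we have to find the least $\nu_1 \geq 2$ for which some $\mu(\nu)$ is regular. We go through the cases up to diagram automorphisms, writing $x=\mu(\nu)+\rho$ and omitting final zeros of $\nu$.

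In type $A_{n-1}$ we have $h=n$ and $\gamma_k=\ep_k-\ep_{n+1-k}$. Regularity means that the $x_k$ are distinct modulo $n$. For $j=1$ we have
\[ x=(n-1+\nu_1,\,n-2,\dots,1,\,-\nu_1), \]
which is regular exactly when $\nu_1 \equiv 0,1 \pmod n$. The least value is $\nu_1=n$, and then $\mu(\nu)=h\theta$. For $2 \leq j \leq n-2$, the choice $\nu=(2,1)$ gives the regular vector $x=(n+1,n-1,n-3,\dots,2,0,-2)$.

In types $B_n$ and $D_n$ we have $h=2n-1$ and $h=2n-2$, respectively. Regularity means that $x_k \not\equiv \pm x_l \pmod h$ for $k \neq l$. Let $j=1$. Then $\mu(\nu)=a\ep_1+b\ep_2$ with $a=\nu_1+\nu_2$ and $b=\nu_1-\nu_2$. Up to sign, $x_3,\dots,x_n$ occupy all the available classes except $h/2$ and $h/2-1$. So $\mu(\nu)$ is regular exactly when
\[ (a,b) \equiv (0,0),\ (0,2) \text{ or } (\pm 1,1) \pmod h. \]
This forces $2\nu_1 \equiv 0,2 \pmod h$. In type $B_n$ the least value is $\nu_1=2n-1$, attained by $\mu(\nu)=h\theta$. In type $D_n$ it is $\nu_1=n-1$, attained by $\nu=(n-1,n-1)$.

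In type $D_n$ with $j=n$ we have $\gamma_k=\ep_{2k-1}+\ep_{2k}$. If $\nu_1=2$, then $x_1 \equiv -(n-3)$ and $x_2 \equiv -(n-2)$, while one of $x_3,x_4$ equals $n-3$ or $n-2$. So the weight is singular. The choice $\nu=(3,2)$ gives the regular vector $x=(n+2,n+1,n-1,n-2,n-5,\dots,0)$.

In type $C_n$ with $n \geq 3$ we have $j=n$, $h=n+1$ and $\gamma_k=2\ep_k$. The choice $\nu=(2,2,1)$ gives $x=(n+4,n+3,n,n-3,\dots,1)$. Modulo $2h$ this is a signed permutation of $\rho$, so it is regular.

In types $E_6$ and $E_7$ we have $h=12$ and $h=18$, and
\[ (x,\beta) = \operatorname{ht}(\beta) + \sum_k \nu_k(\gamma_k,\beta). \]
The positive roots, sorted by their products with the $\gamma_k$, have the following heights. Every integer in each interval occurs.
\[
\begin{array}{c|ccccccc}
E_6 & (2,0) & (0,2) & (1,1) & (1,-1) & (1,0) & (0,1) & (0,0) \\ \hline
 & 11 & 5 & [6,10] & [1,5] & [4,7] & [1,4] & [1,3]
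\end{array}
\]
\[
\begin{array}{c|ccccc}
E_7 & (2,0,0) & (0,2,0) & (0,0,2) & (1,1,0) & (1,-1,0) \\ \hline
 & 17 & 9 & 1 & [10,16] & [1,7] \\[4pt]
 & (1,0,1) & (1,0,-1) & (0,1,1) & (0,1,-1) & (0,0,0) \\ \hline
 & [6,12] & [5,11] & [2,8] & [1,7] & [1,5]
\end{array}
\]
In type $E_6$, the column $(1,1)$ shows that $\mu(\nu)$ is singular if $2 \leq \nu_1+\nu_2 \leq 6$, and the whole array shows that $\nu=(4,3)$ is regular. In type $E_7$, the weight is singular if $2 \leq \nu_1+\nu_2 \leq 8$, and $\nu=(5,4)$ is regular.

In every case the least value of $\nu_1$ exceeds the bound in Table \ref{tab} by one. The regular weight found has level $2\nu_1 \leq h$, except for the two occurrences of $h\theta$.

Finally, let $m\omega_j$ with $m \geq 2$ occur in the table. Then $m \leq h-1$, and $(\rho,\beta)$ takes every value $1,\dots,h-1$ on the roots $\beta$ of $\fg_1$. One of these roots has $(m\omega_j+\rho,\beta)=h$, so $m\omega_j$ is singular.
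\end{proof}

\begin{remark}
The weights not excluded by $\fg$ and $\bigwedge^2\fg$ are those in Drinfeld's list of representations that extend to the Yangian \cite{Dr}. The upper bounds on $m$ in Table \ref{tab} have no counterpart there.
\end{remark}

\section{Full faithfulness over the moduli stack} \label{sec:stack}

For a point $x \in X$ and a representation $W$ of $G$, let $\cE_x(W)$ denote the restriction of $\cE(W)$ to $\{x\} \times \cM$. If $\mu$ lies in the root lattice, we regard $V_\mu$ as a representation of $G$ on which the center acts trivially. All constituents of $\End V$ are of this form. Let $\lambda$ be the highest weight of $V$ for $G'$.

\begin{proposition} \label{prop:bwb}
Let $\mu$ be a dominant weight in the root lattice.
\begin{enumerate}
\item If $\mu$ is singular, then $H^*(\cM,\cE_x(V_\mu))=0$. If $\mu$ is regular, then this cohomology is one-dimensional and lies in degree $\ell(\mu)$.
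\item If $\lambda$ is singular and $x \neq y$, then $H^*(\cM,\cV_x^\vee \otimes \cV_y)=0$.
\item If $\lambda \neq 0$, then the Kodaira--Spencer map $T_xX \to H^1(\cM,\cV_x^\vee \otimes \cV_x)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
For $G=G'$, parts (1) and (2) are cases of Teleman's theorem \cite{Te1} at level zero. It says that for distinct points $x_i$, the bundle $\bigotimes \cE_{x_i}(V_{\mu_i})$ has no cohomology if some $\mu_i$ is singular, and otherwise has one-dimensional cohomology, in degree $\sum \ell(\mu_i)$.

We reduce to this case. The degree of $\Lambda$ lies in $\pi_1(G/G')=\pi_1(G)$, so it is represented by a coweight on which all roots take values in $\{0,\pm1\}$. Hecke modifications of that type, at a point other than $x$ and $y$, form a correspondence between $\cM$ and the stack for a determinant of degree zero. Both projections are fibrations in flag varieties, so pullback along them preserves the cohomology of vector bundles. The two universal bundles agree at $x$ and $y$. We may thus assume $\deg \Lambda=0$. Then $\Lambda$ is induced from a bundle under the connected center of $G$, because $\Pic^0(X)$ is divisible. Twisting by that bundle identifies $\cM$ with the stack of $G'$--bundles, and changes the vector bundles in question only by constant lines.

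For (3) we restrict to a Hecke line; we use its description through the affine Grassmannian, as in \cite{BGH}. Choose a bundle in $\cM$, a coordinate $t$ at $x$, and a trivialization over the formal disc at $x$. Regluing maps the affine Grassmannian of $G'$ to $\cM$. Let $\SL_2 \subset G'$ be the subgroup attached to $\theta$. Its affine Grassmannian contains the line $\PP^1$ of lattices strictly between
\[ t\CC[[t]] \oplus \CC[[t]] \quad\text{and}\quad \CC[[t]] \oplus t^{-1}\CC[[t]]. \]
Over the product of the disc with $\PP^1$, these lattices form an extension of $\cO(1)$ by $\cO(-1)$, whose class is $t$ times that of the Euler sequence. Let $B=\cO(-1)\oplus\cO(1)$ be its restriction to $t=0$. Its Kodaira--Spencer class is then a generator of $H^1(\PP^1,B(\mathfrak{sl}_2))=H^1(\PP^1,\cO(-2))$. The Kodaira--Spencer class of $\cV$ pulls back to the image of this generator in $H^1(\PP^1,B(\End V))$. That image is nonzero, because $\mathfrak{sl}_2 \to \End V$ is a split injection of $\SL_2$--modules.
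\end{proof}

We now compare $\cM$ with $\Mss$. The complement of $\Mss$ is a union of smooth Harder--Narasimhan strata $\cS_\xi$, indexed by certain nonzero dominant rational coweights $\xi$ of $G'$. Only finitely many have codimension below a given bound. Let $P \subset G$ be the parabolic subgroup given by $\xi$, with Levi subgroup $L$ and nilradical $\mathfrak{n}$. The stratum $\cS_\xi$ retracts onto the stack $\cZ_\xi$ of semistable $L$--bundles of type $\xi$ and determinant $\Lambda$.

A multiple of $\xi$ is a central cocharacter of $L$, so every sheaf on $\cZ_\xi$ is graded. We normalize the grading so that a root $\beta$ has weight $\beta(\xi)$. Along $\cZ_\xi$, the normal bundle $N$ of $\cS_\xi$ has fibres $H^1(X,E(\mathfrak{n}^\vee))$. The part of $E(\mathfrak{n}^\vee)$ of weight $-a$ is semistable of slope $-a$. By Riemann--Roch, $\det N$ has weight $-\eta(\xi)$, where
\[ \eta(\xi) = \sum_{\beta>0} \beta(\xi)\bigl(\beta(\xi)+g-1\bigr) > 2\rho(\xi). \]

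Let $N'$ be the complex on $\cZ_\xi$ with fibres $(R\Gamma(X,E(\mathfrak{n}))[1])^\vee$. According to \cite[Section 1]{TW} (see also \cite{Te2}), the cohomology of a vector bundle $\cW$ with supports in $\cS_\xi$ is the abutment of a spectral sequence starting from
\begin{equation} \label{eq:local}
H^{*-\operatorname{rk}N}\bigl(\cZ_\xi,\ \cW \otimes \det N \otimes \Sym^\bullet(N \oplus N')\bigr).
\end{equation}
Only the part of weight zero has cohomology, and $N$ and $N'$ have negative weights. So \eqref{eq:local} vanishes if all weights of $\cW$ are less than $\eta(\xi)$. If they are at most $\eta(\xi)$, then only the term $\Sym^0$ can contribute.

Call a dominant weight $\mu$ \emph{small} if $\mu(\xi)<\eta(\xi)$ for every unstable stratum. We conclude that restriction is an isomorphism
\begin{equation} \label{eq:res}
H^*(\cM,\cW) \xrightarrow{\ \sim\ } H^*(\Mss,\cW)
\end{equation}
if $\cW=\cE_x(V_\mu)$ with $\mu$ small, and also if $\cW=\cV_x^\vee \otimes \cV_y$ with $\lambda+\lambda^*$ small. Here $x=y$ is allowed. Every $\mu \preceq 2\rho$ is small.

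\begin{proposition} \label{prop:ss}
\leavevmode
\begin{enumerate}
\item If $\lambda$ occurs in Table \ref{tab}, then $\lambda+\lambda^*$ is small.
\item Let $\mu$ be regular of level at most $h$, or let $\mu=h\theta$ in type $A$ or $B$. Then $H^*(\Mss,\cE_x(V_\mu)) \neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with an estimate in type $B_n$. There $\xi_1 \geq \dots \geq \xi_n \geq 0$ are the first $n$ Harder--Narasimhan slopes of the associated orthogonal bundle of rank $2n+1$. If the slope $\xi_1>0$ occurs $k$ times, then $k\xi_1$ is a positive integer, so $\sum \xi_i^2 \geq \xi_1$. Since $\sum_{\beta>0}\beta(\xi)^2=h\sum\xi_i^2$, we get
\begin{equation} \label{eq:B}
\eta(\xi) \geq h\xi_1+2\rho(\xi) \geq 2h\xi_1+(h-2)\xi_2 .
\end{equation}

Now we prove (1). If $\lambda$ is fundamental, then $2\rho-\lambda-\lambda^*$ is dominant, so $\lambda+\lambda^* \preceq 2\rho$. Let $\lambda=m\omega_j$ with $m \geq 2$. In type $A_{n-1}$ we have $\lambda+\lambda^*=m\theta \preceq (n-1)\theta \preceq 2\rho$. In types $D$ and $E$, the roots of $\fg_1$ add up to $h\omega_j$. Hence $h\omega_j \preceq 2\rho$, and likewise $h\omega_j^* \preceq 2\rho$. As $m \leq h/2$ in these types, again $\lambda+\lambda^* \preceq 2\rho$. In type $B_n$ we have $(\lambda+\lambda^*)(\xi)=2m\xi_1$ with $m<h$, and \eqref{eq:B} applies.

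Part (2) follows from Proposition \ref{prop:bwb} and \eqref{eq:res} whenever $\mu$ is small. Regular weights of level at most $h$ are small by Lemma \ref{lem:level}. In type $B_n$, we have $h\theta(\xi)=h(\xi_1+\xi_2)$ and $h \geq 3$, so $h\theta$ is small by \eqref{eq:B}.

It remains to treat $\mu=n\theta$ in type $A_{n-1}$. Put $\cW=\cE_x(V_\mu)$. The stack $\cM$ classifies torsors under the inner twist of $G'$ by any one of its points. We may therefore assume $G=\GL_n$. Let $\xi_1 \geq \dots \geq \xi_n$ be the Harder--Narasimhan slopes, shifted to have sum zero. Put $c_i=\xi_i-\xi_{i+1}$ and $s_i=n(\xi_1+\dots+\xi_i)$. If $c_i>0$, then $s_i$ is a positive integer congruent to $-i\deg\Lambda$ modulo $n$. Summation by parts gives
\[ \eta(\xi)=\sum_{i=1}^{n-1} c_i\bigl(s_i+(g-1)\,i\,(n-i)\bigr) \geq n\sum_{i=1}^{n-1}c_i=\mu(\xi). \]
Equality requires that $g=2$, and that $i \in \{1,n-1\}$ and $s_i=1$ whenever $c_i>0$. By the congruence, this happens for at most one stratum, whose filtration has two steps. If there is no such stratum, then $\mu$ is small.

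Suppose there is one. Then $\cZ_\xi$ parametrizes sums $A \oplus A'$ of determinant $\Lambda$, where $A$ is a line bundle and $A'$ is stable of rank $n-1$ and degree prime to $n-1$. It is a gerbe over a smooth projective variety $Z$. By \eqref{eq:local} and Proposition \ref{prop:bwb},
\[ \chi(\Mss,\cW) = \pm 1 \pm \chi(Z,\cW_0), \]
where $\cW_0$ is the vector bundle on $Z$ given by the invariant part of $\cW \otimes \det N$. The group $\Pic^0(X)[n]$ acts on $Z$ by tensor product. The action is free, because it moves $A$. The bundles $\cW$ and $N$ depend only on the associated projective bundle, so $\cW_0$ descends to the quotient. Hence $\chi(Z,\cW_0)$ is divisible by $n^4$, and $\chi(\Mss,\cW) \neq 0$.
\end{proof}

\begin{theorem} \label{thm:main}
For every curve $X$ of genus $g \geq 2$ and every $\Lambda$, the functor $\Phi_V \colon D^b(X) \to D^b(\Mss)$ is fully faithful if and only if $\lambda$ occurs in Table \ref{tab}. In that case its image is an admissible subcategory.
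\end{theorem}

\begin{proof}
The stack $\Mss$ is smooth and has a proper good moduli space \cite{AHH}. So bounded coherent complexes on it are perfect, and $Rp_*$ preserves bounded coherent complexes. Therefore $\Phi_V$ has a left and a right adjoint, given by
\[ C \longmapsto \bigl(Rp_*(q^*C^\vee \otimes \cV)\bigr)^\vee \quad\text{and}\quad C \longmapsto Rp_*(q^*C \otimes \cV^\vee) \otimes K_X[1]. \]
The sheaves $\cO_x$ form a spanning class, and $\Phi_V(\cO_x)=\cV_x$. By \cite[Theorem 2.3]{Br}, the functor is fully faithful if and only if the maps
\begin{equation} \label{eq:ext}
\Ext^*_X(\cO_x,\cO_y) \too H^*(\Mss,\cV_x^\vee \otimes \cV_y)
\end{equation}
are bijective for all $x,y \in X$.

Suppose that $\lambda$ occurs in the table. By Proposition \ref{prop:ss}(1) and \eqref{eq:res}, the target of \eqref{eq:ext} can be computed on $\cM$. By Propositions \ref{prop:weights}(1) and \ref{prop:bwb}, it is zero for $x \neq y$. For $x=y$ it is one-dimensional in each of the degrees $0$ and $1$, and zero in all others. The source has the same dimensions. In degree $0$, the map \eqref{eq:ext} preserves the identity. In degree $1$ it is the Kodaira--Spencer map, which is injective by Proposition \ref{prop:bwb}(3). So \eqref{eq:ext} is bijective.

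Suppose that $\lambda$ does not occur in the table. If $\lambda=0$, then $\cV_x \cong \cV_y$ for all $x$ and $y$, so \eqref{eq:ext} is not always bijective. If $\lambda \neq 0$, then $\End V$ contains $V_0 \oplus V_\theta \oplus V_\mu$ with $\mu$ as in Proposition \ref{prop:weights}(2). Each of these three summands has nonzero cohomology over $\Mss$, by Proposition \ref{prop:ss}(2). For $x=y$, the target of \eqref{eq:ext} thus has total dimension at least three, whereas the source has dimension two.
\end{proof}

\begin{remark}
In particular, $D^b(X)$ is an admissible subcategory of $D^b(\Mss)$ whenever $G'$ is not of type $E_8$. For $E_8$, the theorem only rules out the functors $\Phi_V$. We make no claim about other kernels.
\end{remark}

\section{Full faithfulness over the coarse moduli space} \label{sec:coarse}

In this section $G=\GL_n$, and $\deg\Lambda$ is prime to $n$. Let $\mathcal{P}$ be a Poincar\'e bundle over $X \times M_{n,\Lambda}$. The morphism $\pi \colon \Mss \to M_{n,\Lambda}$ is a gerbe banded by the $n$-th roots of unity, so $\pi^*$ is fully faithful on derived categories. The pullback of $\mathcal{P}$ differs from the universal vector bundle by a line bundle coming from $\Mss$. So for a Schur functor $\mathbb{S}$, the functor with kernel $\mathbb{S}(\mathcal{P})$, followed by $\pi^*$, agrees with $\Phi_{\mathbb{S}(\CC^n)}$ up to an autoequivalence. Theorem \ref{thm:main} now gives the following.

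\begin{corollary} \label{cor:schur}
The Fourier--Mukai functor $D^b(X) \to D^b(M_{n,\Lambda})$ with kernel $\mathbb{S}(\mathcal{P})$ is fully faithful if and only if, up to a power of the determinant, $\mathbb{S}(\CC^n)$ is one of
\[ \textstyle\bigwedge^m \CC^n, \qquad \Sym^m \CC^n, \qquad \Sym^m (\CC^n)^\vee \qquad (1 \leq m \leq n-1). \]
\end{corollary}

The case $m=1$ recovers the embedding theorems recalled in the introduction.

\begin{thebibliography}{AHH}

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, Existence of moduli spaces for algebraic stacks, \emph{Invent. Math.} \textbf{234} (2023).

\bibitem[BM]{BM} P. Belmans and S. Mukhopadhyay, Admissible subcategories in derived categories of moduli of vector bundles on curves, \emph{Adv. Math.} \textbf{351} (2019).

\bibitem[BGH]{BGH} I. Biswas, T. L. G\'omez and N. Hoffmann, Stability of the Poincar\'e bundle, arXiv preprint (2017).

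\bibitem[BO]{BO} A. Bondal and D. Orlov, Semiorthogonal decomposition for algebraic varieties, arXiv:alg-geom/9506012.

\bibitem[Br]{Br} T. Bridgeland, Equivalences of triangulated categories and Fourier--Mukai transforms, \emph{Bull. London Math. Soc.} \textbf{31} (1999).

\bibitem[Dr]{Dr} V. G. Drinfeld, Hopf algebras and the quantum Yang--Baxter equation, \emph{Soviet Math. Dokl.} \textbf{32} (1985).

\bibitem[FK]{FK} A. Fonarev and A. Kuznetsov, Derived categories of curves as components of Fano manifolds, \emph{J. London Math. Soc.} \textbf{97} (2018).

\bibitem[Ko1]{Ko1} B. Kostant, Eigenvalues of a Laplacian and commutative Lie subalgebras, \emph{Topology} \textbf{3}, suppl. 2 (1965).

\bibitem[Ko2]{Ko2} B. Kostant, Powers of the Euler product and commutative subalgebras of a simple Lie algebra, \emph{Invent. Math.} \textbf{158} (2004).

\bibitem[LM1]{LM1} K.-S. Lee and H.-B. Moon, Derived category and ACM bundles of moduli space of vector bundles on a curve, \emph{Forum Math. Sigma} \textbf{11} (2023).

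\bibitem[LM2]{LM2} K.-S. Lee and H.-B. Moon, Derived categories of symmetric products and moduli spaces of vector bundles on a curve, arXiv preprint (2023).

\bibitem[Li]{Li} P. Littelmann, On spherical double cones, \emph{J. Algebra} \textbf{166} (1994).

\bibitem[Na]{Na} M. S. Narasimhan, Derived categories of moduli spaces of vector bundles on curves, \emph{J. Geom. Phys.} \textbf{122} (2017); part II in \emph{Geometry, Algebra, Number Theory, and Their Information Technology Applications}, Springer, 2018.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} \textbf{85} (1967).

\bibitem[Te1]{Te1} C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, \emph{Invent. Math.} \textbf{134} (1998).

\bibitem[Te2]{Te2} C. Teleman, The quantization conjecture revisited, \emph{Ann. of Math.} \textbf{152} (2000).

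\bibitem[TW]{TW} C. Teleman and C. Woodward, The index formula for the moduli of $G$-bundles on a curve, \emph{Ann. of Math.} \textbf{170} (2009).

\bibitem[TT]{TT} J. Tevelev and S. Torres, The BGMN conjecture via stable pairs, \emph{Duke Math. J.} \textbf{173} (2024).

\bibitem[XY]{XY} K. Xu and S.-T. Yau, Semiorthogonal decomposition of $D^b(\mathrm{Bun}_2^L)$, arXiv preprint (2021).

\end{thebibliography}

\end{document}
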